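# A short proof of the confidence balls for the online geometric median

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardot, Cénac and Godichon-Baggioni obtained non-asymptotic confidence balls for the averaged stochastic gradient estimator of the geometric median in a Hilbert space. We give a short, self-contained proof under weaker assumptions. One elementary inequality for the hyperbolic cosine yields both the mean-square rate of the iterates and the martingale concentration. Running the same argument in $L^p$ shows, in addition, that the sample size from which the balls are valid can be chosen independently of the confidence level.

## 1. Setting and results

Let $H$ be a real separable Hilbert space with norm $|\cdot|$. Put $u(x)=x/|x|$ for $x\neq0$, and $u(0)=0$. Let $X$ be an $H$-valued random variable with geometric median $m$, the minimiser of
$$G(h)=\mathbb E\big[|X-h|-|X|\big].$$
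Let $X_1,X_2,\dots$ be independent copies of $X$, and let $Z_1$ be bounded and independent of $(X_k)_{k\ge2}$. The estimator of [2] is
$$Z_{n+1}=Z_n+\gamma_n\,u(X_{n+1}-Z_n),\qquad \bar Z_n=\frac1n\sum_{k=1}^nZ_k,\qquad \gamma_n=c_\gamma n^{-\alpha},$$
where $c_\gamma>0$ and $\alpha\in(1/2,1)$ are arbitrary. We assume only:

**(H)** $X$ is not concentrated on a straight line, and $\mathbb E|X-m|^{-2}<\infty$.

This is weaker than assumptions (A1)–(A3) of [1], which require $\mathbb E|X-h|^{-2}$ to be bounded uniformly over $h\in H$. Define the bounded self-adjoint operator
$$\Gamma h=\mathbb E\left[\frac{h-\langle h,u(X-m)\rangle\,u(X-m)}{|X-m|}\right].$$
It is the Hessian $\Gamma_m$ of [1].

Throughout, $\delta\in(0,1)$ and $L=\ln(4/\delta)>1$. The letter $K$ denotes constants that may change from line to line. They depend only on the law of $X$, on $c_\gamma$ and $\alpha$, and on the bound for $Z_1$, never on $n$ or $\delta$.

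**Theorem 1.** *Assume (H). Then $\mathbb E|Z_n-m|^2\le Kn^{-\alpha}$ for all $n\geq1$. Moreover,*
$$\mathbb P\left(|\Gamma(\bar Z_n-m)|\le\frac{4L}{\sqrt n}\right)\ge1-\delta \tag{1}$$
*for all $\delta\in(0,1)$ and all*
$$n\ge n_\delta:=\max\left\{\Big(\frac K{\delta L}\Big)^{\frac2{1-\alpha}},\ \Big(\frac K{\delta L}\Big)^{\frac1{\alpha-1/2}}\right\}.$$
*The operator $\Gamma$ has a smallest eigenvalue $\lambda>0$, and on the event in (1) we have $|\bar Z_n-m|\le 4L/(\lambda\sqrt n)$.*

This contains the main theorem of [1], Theorem 4.2, whose radius is the slightly larger $4\big(\frac2{3n}+\frac1{\sqrt n}\big)L$. It also gives the form of the rank $n_\delta$ stated in Remark 4.3 there.

Section 2 is the complete proof of Theorem 1. Section 3 extends the argument to give the following stronger result.

**Theorem 2.** *Assume (H). For every $n\ge1$ and every $\delta\in(0,1)$, each of the bounds*
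$$|Z_n-m|\le \frac{KL}{n^{\alpha/2}},\qquad |\Gamma(\bar Z_n-m)|\le\sqrt{\frac{8L}n}+KL\left(\frac1{n^{1-\alpha/2}}+\frac1{n^{\alpha}}\right)$$
*holds with probability at least $1-\delta$. Consequently, (1) holds for all $n\ge n_0$, where $n_0$ does not depend on $\delta$. Also, for every $q\ge1$,*
$$\mathbb E|Z_n-m|^q=O(n^{-q\alpha/2}),\qquad \mathbb E|\bar Z_n-m|^q=O(n^{-q/2}).$$

This contains the other two theorems of [1], Theorems 3.1 and 4.1, and the moment bounds of [3].

### Previous proofs

The difficulty in Theorem 1 is the rate $\mathbb E|Z_n-m|^2=O(\gamma_n)$. The drift towards $m$ is bounded, so the squared distance does not contract at a uniform rate. This has been handled in several ways.

- The original proof [1] estimates products of the operators $I-\gamma_k\Gamma$, bounds all even moments by induction, and truncates at distance of order $n^{1-\alpha}$. It then runs a coupled induction on the second and fourth moments. Godichon-Baggioni [3, 4] extends the coupled induction to all moments and to other objectives.
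- Gadat and Panloup [5] use Lyapunov functions $f^pe^{\phi(f)}$, where $f=G-G(m)$. They work in $\mathbb R^d$ with a bounded Lipschitz Hessian. Zhang, Huo, Chen and Xie [7] use a piecewise Lyapunov function for related sub-quadratic objectives.
- The most direct route I know is that of Godichon-Baggioni [6]. It has two stages: a rate for $\mathbb E(G(Z_n)-G(m))^2$, and then the mean-square rate.

To obtain Theorem 1 from any of these, one must also verify the required regularity of $G$ and apply a concentration inequality for Hilbert-valued martingales, such as that of Pinelis [8].

### What is new

Here the rate follows from a single scalar linear recursion, for $\mathbb E\cosh|Z_n-m|-1$. The one-step bound behind it (Lemma 1) is affine in the random direction, so taking its conditional expectation is immediate. There is no Taylor remainder for the Lyapunov function, no auxiliary moment, no truncation and no operator product. The same lemma proves the martingale inequality, and the Hessian is used only at $m$. No result from the papers cited is assumed.

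To my knowledge, the $\delta$-independent rank in Theorem 2 is also new. For real-valued quantiles, exponential bounds for the averaged algorithm were obtained in [9].

Several ingredients are classical. The use of $\cosh$ of the norm for martingales is taken from Pinelis [8], and the chord bound in Lemma 1 is Hoeffding's device [10]. Exponential Lyapunov functions under bounded drift appear in Hajek [11]. The summation by parts is the usual argument for Polyak–Juditsky averaging [12], as used in [1, 2].

## 2. Proof of Theorem 1

Translate so that $m=0$, and put $\Phi(h)=\mathbb E\,u(h-X)$.

### 2.1 Two lemmas

The right side of the first lemma is the expression in the hyperbolic law of cosines.

**Lemma 1.** *For $x,v\in H$ with $|v|\le1$, and for $b\ge0$,*
$$\cosh|x-bv|\le\cosh|x|\cosh b-\langle u(x),v\rangle\sinh|x|\sinh b .$$

*Proof.* Put $r=|x|$ and $s=\langle u(x),v\rangle\in[-1,1]$. Then
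$$|x-bv|^2\le r^2-2rbs+b^2=\tfrac{1+s}2(r-b)^2+\tfrac{1-s}2(r+b)^2 .$$
The function $t\mapsto\cosh\sqrt t=\sum_k t^k/(2k)!$ is increasing and convex on $[0,\infty)$. Hence
$$\cosh|x-bv|\le\tfrac{1+s}2\cosh(r-b)+\tfrac{1-s}2\cosh(r+b),$$
which is the claim. ∎

**Lemma 2.** *There are constants $\lambda,C>0$ and $c\in(0,1/3]$ such that, for all $h\in H$:*

*(a) $\langle\Gamma h,h\rangle\ge\lambda|h|^2$, and $\lambda$ is an eigenvalue of $\Gamma$;*

*(b) $|\Phi(h)-\Gamma h|\le C\min(|h|,|h|^2)$;*

*(c) $\langle\Phi(h),u(h)\rangle\ge3c\tanh|h|$.*

*Proof.* (a) We have $\Gamma=\mathbb E[|X|^{-1}]\,I-A$, where $A=\mathbb E[|X|^{-1}u(X)\otimes u(X)]$. The operator $A$ is nonnegative with finite trace, hence compact. Let $e$ be a unit eigenvector for its largest eigenvalue. Then (a) holds with
$$\lambda=\langle\Gamma e,e\rangle=\mathbb E\big[|X|^{-1}(1-\langle u(X),e\rangle^2)\big].$$
This is positive because $X$ is not concentrated on $\mathbb Re$.

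(b) Since $X\ne0$ almost surely, dominated convergence shows that $t\mapsto G(th)$ has derivative $\langle\Phi(0),h\rangle$ at its minimiser $t=0$. Thus $\Phi(0)=0$.

For $x\in H$, put $e=u(x)$, $v=u(x+h)$ and $d=|x+h|-|x|$, so that $|d|\le|h|$. From $h=|x+h|\,v-|x|\,e$ we get
$$\langle h,e\rangle\le d\le\langle h,v\rangle,\qquad |x|(v-e)=h-dv. \tag{2}$$
For $x\ne0$ it follows that $|v-e|\le2\min(1,|h|/|x|)$ and
$$\left|v-e-\frac{h-\langle h,e\rangle e}{|x|}\right|=\frac{\big|(\langle h,e\rangle-d)e+d(e-v)\big|}{|x|}\le\frac{2|h|\,|v-e|}{|x|}\le4\min\left(\frac{|h|}{|x|},\frac{|h|^2}{|x|^2}\right).$$
Set $x=-X$, take expectations and use (H).

(c) Fix a unit vector $e$ and put $\varphi(r)=\langle\Phi(re),e\rangle$. By (2), $\langle u(x+h)-u(x),h\rangle\ge0$ for all $x$ and $h$, so $\varphi$ is nondecreasing. By (a) and (b), $\varphi(r)\ge\lambda r/2$ for $0\le r\le\rho:=\min(1,\lambda/(2C))$. Therefore, for all $r\ge0$,
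$$\varphi(r)\ge\varphi(\rho\tanh r)\ge\tfrac12\lambda\rho\tanh r.$$
Take $c=\lambda\rho/6$. Since $\varphi\le1$, we have $c\le1/3$. ∎

### 2.2 The mean-square rate

Let $\mathbb E_k$ denote conditional expectation given $Z_1,X_2,\dots,X_k$. Put
$$U_k=u(Z_k-X_{k+1}),\qquad r_k=|Z_k|,\qquad y_k=\cosh r_k,\qquad s_k=\langle u(Z_k),U_k\rangle .$$
Then $Z_{k+1}=Z_k-\gamma_kU_k$ and $\mathbb E_kU_k=\Phi(Z_k)$. Each $r_k$ is bounded, since
$$r_k\le r_1+S_k,\qquad\text{where } S_k:=\sum_{i<k}\gamma_i\sim\frac{c_\gamma k^{1-\alpha}}{1-\alpha}.$$
Because $\gamma_k-\gamma_{k+1}\le\alpha\gamma_k/k=o(\gamma_k^2)$, we can fix $k_0$ such that $\gamma_k\le c$ and $\gamma_k-\gamma_{k+1}\le c\gamma_k^2/2$ for all $k\ge k_0$.

Lemmas 1 and 2(c) give
$$y_{k+1}\le y_k\cosh\gamma_k-s_k\sinh r_k\sinh\gamma_k,\qquad \mathbb E_ks_k\ge3c\tanh r_k. \tag{3}$$
For $k\ge k_0$ we also have
$$\sinh r_k\tanh r_k=y_k-1/y_k\ge y_k-1,\qquad\sinh\gamma_k\ge\gamma_k,\qquad\cosh\gamma_k\le1+\gamma_k^2. \tag{4}$$
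So $w_k=\mathbb Ey_k-1\geq 0$ satisfies $w_{k+1}\le(1+\gamma_k^2-3c\gamma_k)w_k+\gamma_k^2$, and hence
$$w_{k+1}\le(1-c\gamma_k)w_k+\gamma_k^2. \tag{5}$$
By the choice of $k_0$, this implies $w_{k+1}-\frac2c\gamma_{k+1}\le(1-c\gamma_k)\big(w_k-\frac2c\gamma_k\big)$. Iterating,
$$w_n\le\tfrac2c\gamma_n+w_j\,e^{-c(S_n-S_j)}\qquad(n\ge j\ge k_0). \tag{6}$$
Taking $j=k_0$ gives $w_n=O(\gamma_n)$. Since $r^2\le2(\cosh r-1)$, we conclude that
$$\mathbb Er_n^2\le Kn^{-\alpha}\qquad(n\ge1). \tag{7}$$

### 2.3 Averaging

Put $\xi_k=\Phi(Z_k)-U_k$, so that $\mathbb E_k\xi_k=0$ and $|\xi_k|\le2$. Then $n\Gamma\bar Z_n=M_n+R_n$, where
$$M_n=\sum_{k=1}^n\xi_k,\qquad R_n=\sum_{k=1}^nU_k+\sum_{k=1}^n\big(\Gamma Z_k-\Phi(Z_k)\big).$$

**The martingale.** Let $a>0$. Lemma 1 with $x=aM_{k-1}$, $b=2a$ and $v=-\xi_k/2$ gives
$$\mathbb E_k\cosh|aM_k|\le\cosh|aM_{k-1}|\,\cosh(2a).$$
Thus $\mathbb E\cosh|aM_n|\le\cosh^n(2a)\le e^{2a^2n}$, and $\mathbb P(|M_n|>t)\le2e^{2a^2n-at}$ by Markov's inequality. Choosing $t=\sqrt{8nL}$ and $a=t/(4n)$, we get
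$$\mathbb P\big(|M_n|>\sqrt{8nL}\big)\le2e^{-L}=\delta/2. \tag{8}$$

**The remainder.** Since $U_k=(Z_k-Z_{k+1})/\gamma_k$, summation by parts gives
$$c_\gamma\sum_{k=1}^nU_k=\sum_{k=1}^n\big(k^\alpha-(k-1)^\alpha\big)Z_k-n^\alpha Z_{n+1}.$$
Using $0\le k^\alpha-(k-1)^\alpha\le k^{\alpha-1}$ and Lemma 2(b), we obtain
$$|R_n|\le K\Big(n^\alpha r_{n+1}+\sum_{k=1}^nk^{\alpha-1}r_k+\sum_{k=1}^n\min(r_k,r_k^2)\Big). \tag{9}$$
By (7), $\mathbb E|R_n|\le K_1(n^{\alpha/2}+n^{1-\alpha})$ for a constant $K_1$. Take $K=4K_1$ in the definition of $n_\delta$. For $n\ge n_\delta$, Markov's inequality gives
$$\mathbb P\big(|R_n|>L\sqrt n\big)\le\frac{K_1}L\Big(n^{-(1-\alpha)/2}+n^{-(\alpha-1/2)}\Big)\le\delta/2 .$$

Combining this with (8), with probability at least $1-\delta$,
$$n|\Gamma\bar Z_n|\le\sqrt{8nL}+L\sqrt n\le4L\sqrt n.$$
This is (1). The last assertion of Theorem 1 follows from Lemma 2(a). ∎

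## 3. Proof of Theorem 2

We show that the recursion (5) still holds when $\mathbb Ey_k$ is replaced by the $L^p$ norm $\|y_k\|_p$, for $p$ as large as $c/\gamma_k$.

**Step 1: the recursion in $L^p$.** Let $k\ge k_0$ and $1\le p\le c/\gamma_k$. Put $\tau=\tanh r_k\tanh\gamma_k$, so that $p\tau\le c\tanh r_k\le1$. The first inequality in (3) reads
$$y_{k+1}\le(1-s_k\tau)\,y_k\cosh\gamma_k.$$
Since $e^x\le1+x+x^2$ on $[-1,1]$, we have $(1-s_k\tau)^p\le e^{-ps_k\tau}\le1-ps_k\tau+p^2\tau^2$. The second inequality in (3), followed by Bernoulli's inequality, gives
$$\mathbb E_k(1-s_k\tau)^p\le1-2pc\,\tau\tanh r_k\le(1-2c\,\tau\tanh r_k)^p .$$
Hence, by (4) and $\gamma_k\le c$,
$$\begin{aligned}\big(\mathbb E_k\,y_{k+1}^p\big)^{1/p}&\le y_k\cosh\gamma_k-2c\sinh\gamma_k\sinh r_k\tanh r_k\\&\le(1+\gamma_k^2)y_k-2c\gamma_k(y_k-1)\\&\le(1-c\gamma_k)y_k+c\gamma_k+\gamma_k^2 .\end{aligned}$$
Take $L^p$ norms and apply Minkowski's inequality. This shows that $w_k:=\|y_k\|_p-1$ satisfies (5).

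**Step 2: the choice of $p$.** Define $\eta\in(0,1)$ by $\eta^{1-\alpha}=c/2$. Given $n$, take
$$j=\lceil\eta n\rceil,\qquad p=c/\gamma_j.$$
For large $n$ we have $k_0\le j\le n$. Step 1 then applies to every $k\ge j$, so (6) holds for the new $w_k$.

The deterministic bound on $r_j$ gives $w_j\le Ke^{S_j}$, with $K$ independent of $p$. Since $S_j/S_n\to c/2$,
$$S_j-c(S_n-S_j)\sim-\tfrac12c(1-c)S_n .$$
The last term of (6) is therefore $o(\gamma_n)$. For large $n$ we get $w_n\le3\gamma_n/c$, and so
$$\mathbb E(\cosh r_n)^p=(1+w_n)^p\le e^{3\gamma_n/\gamma_j}\le e^3 . \tag{10}$$

**Step 3: tails.** We use the Orlicz norm $\|Y\|_\psi=\inf\{b>0:\mathbb Ee^{|Y|/b}\le2\}$. It satisfies the triangle inequality, by convexity of the exponential. Markov's inequality gives
$$\mathbb P\big(|Y|>L\|Y\|_\psi\big)\le2e^{-L}=\delta/2. \tag{11}$$

Integrating $\tanh r\ge\frac23\min(1,r)$ gives $\min(r,r^2)\le3\ln\cosh r$. By (10) and Jensen's inequality, $\mathbb E(\cosh r_n)^{p/5}\le e^{3/5}<2$. Thus $\|\min(r_n,r_n^2)\|_\psi\le15/p$ for large $n$. Since $1/p\le Kn^{-\alpha}$ and each $r_n$ is bounded,
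$$\|\min(r_n,r_n^2)\|_\psi\le Kn^{-\alpha}\qquad(n\ge1).$$
Next, $r\le\varepsilon+\min(r,r^2)/\varepsilon$ for all $r\ge0$ and $0<\varepsilon\le1$. Taking $\varepsilon=n^{-\alpha/2}$, and then using (9), we obtain
$$\|r_n\|_\psi\le Kn^{-\alpha/2},\qquad\|R_n\|_\psi\le K\big(n^{\alpha/2}+n^{1-\alpha}\big).$$
With (8) and (11), these give the two bounds of Theorem 2.

Since $1/2<\alpha<1$, there is an $n_0$, independent of $\delta$, such that $K(n^{\alpha/2}+n^{1-\alpha})\le\sqrt n$ for $n\ge n_0$. For such $n$, the second bound is at most $4L/\sqrt n$, which proves (1) for every $\delta$.

Finally, for all $n\geq1$ and all $L>\ln4$, each of $n^{\alpha/2}|Z_n|$ and $\sqrt n\,|\bar Z_n|$ exceeds $KL$ with probability at most $4e^{-L}$. Integrating these tails gives the moment bounds. ∎

## References

[1] H. Cardot, P. Cénac, A. Godichon-Baggioni. Online estimation of the geometric median in Hilbert spaces: nonasymptotic confidence balls. *Ann. Statist.* 45 (2017), 591–614. Statement numbers refer to the arXiv version of January 2015.

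[2] H. Cardot, P. Cénac, P.-A. Zitt. Efficient and fast estimation of the geometric median in Hilbert spaces with an averaged stochastic gradient algorithm. *Bernoulli* 19 (2013), 18–43.

[3] A. Godichon-Baggioni. Estimating the geometric median in Hilbert spaces with stochastic gradient algorithms: $L^p$ and almost sure rates of convergence. arXiv:1504.02267.

[4] A. Godichon-Baggioni. $L^p$ and almost sure rates of convergence of averaged stochastic gradient algorithms: locally strongly convex objective. arXiv:1609.05479.

[5] S. Gadat, F. Panloup. Optimal non-asymptotic bound of the Ruppert–Polyak averaging without strong convexity. arXiv:1709.03342.

[6] A. Godichon-Baggioni. Convergence in quadratic mean of averaged stochastic gradient algorithms without strong convexity nor bounded gradient. arXiv:2107.12058.

[7] Y. Zhang, D. Huo, Y. Chen, Q. Xie. A piecewise Lyapunov analysis of sub-quadratic SGD: applications to robust and quantile regression. arXiv:2504.08178.

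[8] I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22 (1994), 1679–1706.

[9] L. Chen, G. Keilbar, W. B. Wu. Recursive quantile estimation: non-asymptotic confidence bounds. *J. Mach. Learn. Res.* 24 (2023).

[10] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

[11] B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. Appl. Probab.* 14 (1982), 502–525.

[12] B. T. Polyak, A. B. Juditsky. Acceleration of stochastic approximation by averaging. *SIAM J. Control Optim.* 30 (1992), 838–855.
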